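\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dang}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of nonhomogeneous matrix weighted estimates]{A short proof of matrix weighted $L^p$ estimates\\ for nonhomogeneous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the matrix weighted $L^p$ estimate for sparse forms over an arbitrary Radon measure, due to Benito-de la Cigo\~na, Borges, D'Emilio, Pasquariello and Wagner. The missing reverse H\"older inequality is replaced by the ordinary H\"older inequality, applied with an exponential of the overlap function of the sparse family. The same step proves their Carleson embedding theorem for variable weights, with a better constant. We also obtain both of their convex body domination results for Haar shifts from a single stopping time.
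\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns dyadic operators acting on functions $f:\R^n\to\R^d$, when $\R^n$ carries a Radon measure $\mu$ that need not be doubling. Since \cite{NPTV}, matrix weighted bounds have usually been proved in two steps: one dominates the operator by a sparse sum of the convex body averages
\[
\dang{f}_Q:=\{\ang{\psi f}_Q:\ \psi:Q\to[-1,1]\text{ measurable}\},\qquad \ang{f}_Q:=\frac1{\mu(Q)}\int_Qf\,d\mu,
\]
and then one estimates that sum. Without doubling, each step meets an obstacle. The usual sparse domination fails for Haar shifts \cite{CPW}, even for the balanced measures of \cite{LSMP}, and $A_p$ weights need not satisfy a reverse H\"older inequality.

Benito-de la Cigo\~na, Borges, D'Emilio, Pasquariello and Wagner \cite{BBDPW} overcame both obstacles. Our main purpose is to give a simpler proof of their weighted estimate, Theorem~\ref{B} below. We reprove their other two main theorems as well, and keep their lettering. Definitions are in Section~\ref{prelim}. The first result is the domination.

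\begin{atheorem}\label{A}
Let $T$ be a Haar shift of complexity $(s,t)$ and let $f\in L^1(\R^n;\R^d)$ be supported in $Q_0\in\D$. In each of the following cases there is a $\frac12$-sparse family $\mc S\subseteq\D(Q_0)$ for which the inclusion holds at almost every $x\in Q_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the pair $(\mu,\mc H)$ is balanced, then, with $C$ at most exponential in $s+t$,
\[
Tf(x)\in C\sum_{Q\in\mc S}\dang{f}_Q\1_Q(x)+C\sum_{\substack{J,K\in\mc S\\ \dist(J,K)\le s+t+2}}\dang{f}_J\frac{\1_K(x)}{\mu(K)}\sqrt{m(J)m(K)}.
\]
\item If $(\mu,\mc H)$ is arbitrary and $T$ is $L^1$ normalized with constant $\kappa$, then
\[
Tf(x)\in C_d\,\kappa\,(s+t+1)\sum_{Q\in\mc S}\dang{f}_Q\1_Q(x).
\]
\end{enumerate}
\end{atheorem}

The proof in \cite{BBDPW} splits $T$ into elementary shifts with separated scales, and uses a different weak $(1,1)$ theorem and a different stopping rule in each case. In case (a) it also enlarges the sparse family, by a lemma stated for measures without atoms. We follow the same recursive scheme, which goes back to \cite{Lacey,NPTV}, but we stop on the averages of two integrable functions: $f$ and a truncation of $Tf$. One construction then serves both cases, with no splitting and no enlargement, and atoms are allowed.

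We turn to weights. For Lebesgue measure, the bound $[W]_{A_2}^{3/2}$ was proved in \cite{NPTV} and shown to be sharp in \cite{DPTV}. It was extended to all $p$ in \cite{CUIM}, by means of Orlicz bumps and the reverse H\"older inequality. The next theorem gives the same exponent for every measure.

\begin{atheorem}\label{B}
Let $1<p<\infty$, let $\mc S\subseteq\D$ be $\eta$-sparse, and put
\[
\mc A_{\mc S}(f,g):=\sum_{Q\in\mc S}\frac1{\mu(Q)}\int_Q\int_Q|f(y)\cdot g(x)|\,d\mu(y)\,d\mu(x).
\]
If $W\in A^{sc}_{p,\infty}$, $V\in A^{sc}_{p',\infty}$ and $[W,V]_{A_p}<\infty$, then
\begin{equation}\label{twoweight}
\mc A_{\mc S}(V^{1/p'}f,W^{1/p}g)\le\frac{d\,pp'}{\eta}\,[W]_{A^{sc}_{p,\infty}}^{1/p'}[W,V]_{A_p}^{1/p}[V]_{A^{sc}_{p',\infty}}^{1/p}\|f\|_{L^p}\|g\|_{L^{p'}}.
\end{equation}
If $W\in A_p$, then
\begin{equation}\label{oneweight}
\mc A_{\mc S}(W^{-1/p}f,W^{1/p}g)\le\frac{4d\,pp'}{\eta}\,[W]_{A_p}^{1+\frac1{p-1}-\frac1p}\|f\|_{L^p}\|g\|_{L^{p'}}.
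\end{equation}
Hence $\|T\|_{L^p(W)\to L^p(W)}\lesssim_{p,d,\eta}[W]_{A_p}^{1+\frac1{p-1}-\frac1p}$ for every operator $T$ such that $|\ang{Tf,g}|\lesssim\mc A_{\mc S}(f,g)$ for some $\eta$-sparse $\mc S=\mc S(f,g)$.
\end{atheorem}

In \cite{BBDPW}, this is deduced from the following embedding theorem, applied to scalar weights built from the inverses of reducing operators.

\begin{atheorem}\label{C}
Let $1<p<\infty$. For each $Q\in\D$ let $\alpha_Q\ge0$, and let $w_Q$ be integrable and almost everywhere positive on $Q$. Suppose that
\begin{equation}\label{compat}
\|w_Pw_Q^{-1}\|_{L^\infty(Q)}\le A\ang{w_P}_Q\ang{w_Q}_Q^{-1}\qquad\text{whenever }Q\subseteq P.
\end{equation}
Let $C_1,C_2\in[0,\infty]$ be the best constants in
\begin{align}
\sum_{Q\in\D}\ang{w_Q^{1/p'}|f|}_Q^p\,\alpha_Q&\le C_1\|f\|_{L^p}^p,&& f\in L^p(\mu),\label{embed}\\
\frac1{\mu(P)}\sum_{Q\in\D(P)}\ang{w_P}_Q\ang{w_Q}_Q^{p-1}\alpha_Q&\le C_2\ang{w_P}_P,&&P\in\D.\label{test}
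\end{align}
Then $A^{-(p-1)}C_2\le C_1\le(p')^pA\,C_2$.
\end{atheorem}

Necessarily $A\ge1$, so this improves the bound $C_1\lesssim_pA^{1+1/p'}C_2$ of \cite{BBDPW}. For $A=1$ it gives the sharp constant $(p')^p$ of the classical embedding theorem; see \cite{Lai}.

The original proof of Theorem~\ref{C} dualizes, expands a noninteger power into a multiple sum twice, and closes with an absorption argument. Our proofs of Theorems~\ref{B} and~\ref{C} rest instead on one application of H\"older's inequality. If $H_Q(x)$ counts the cubes $R\in\mc S$ with $x\in R\subseteq Q$, then
\[
\int_Q|f|w^{1/p'}d\mu\le\Big(\int_Qe^{H_Q/(p\Lambda)}w\,d\mu\Big)^{1/p'}\Big(\int_Qe^{-H_Q/(p'\Lambda)}|f|^p\,d\mu\Big)^{1/p}.
\]
For $\Lambda\ge\eta^{-1}[w]_{A_\infty}$, the first integral on the right is at most $p'w(Q)$. The second sums over $Q\in\mc S$ as a geometric series, and \emph{it does not involve $w$}. The weight may therefore change freely with the cube and with the direction in $\R^d$, which is what the matrix problem requires.

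The exponential integrability of $H_Q$ is classical. It is the John--Nirenberg inequality for Carleson sequences, and we prove it by the moment argument of Khas'minskii \cite{Kha}; see also \cite{Garsia}. Distributional estimates for overlap functions are used for scalar weak type bounds in \cite{DLR} and, on general filtered spaces, in \cite{GL}. Other approaches to matrix weights without reverse H\"older inequalities are that of Treil \cite{Treil} for $p=2$, and that of Chen, Jiao, Quan and Wu by principal sets. The maximal estimate of the latter authors, recalled in \cite[Section 2]{CJQW}, also yields \eqref{oneweight} up to the constant. We have not seen the splitting above used to prove an embedding theorem.

\subsection{Outline of the paper}
Section~\ref{prelim} fixes the notation. Section~\ref{domination} proves Theorem~\ref{A}. Section~\ref{weights} proves Theorems~\ref{B} and~\ref{C}; it depends only on Sections~\ref{sparse} and~\ref{matrix} and can be read first. Apart from textbook facts, such as martingale convergence and Doob's $L^2$ inequality, everything we use is proved.

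\section{Preliminaries}\label{prelim}

All cubes belong to a fixed dyadic grid $\D$, and as in \cite{BBDPW} we assume that $0<\mu(Q)<\infty$. (In Section~\ref{weights}, null cubes could simply be ignored.) We write $\D(Q)$ for the cubes contained in $Q$, $\D_k(Q)$ for those $k$ generations below $Q$, $Q^{(k)}$ for the $k$-th ancestor, and $\widehat Q=Q^{(1)}$. The distance in the dyadic tree is $\dist(J,K)$.

\subsection{Haar shifts and the balanced condition}
A Haar system $\mc H=\{h_Q\}_{Q\in\D}$ consists of functions $h_Q$ that are supported on $Q$, constant on its children, of mean zero and of norm one in $L^2(\mu)$. They are orthonormal. A Haar shift of complexity $(s,t)$ is a sum $T=\sum_QT_Q$, where $T_Q$ has kernel
\[
k_Q(x,y)=\sum_{J\in\D_s(Q),\,K\in\D_t(Q)}c^Q_{J,K}h_J(y)h_K(x),\qquad|c^Q_{J,K}|\le1.
\]
For $f\in L^1$ we sum $Tf(x)=\sum_{Q\ni x}T_Qf(x)$ in order of size; its convergence almost everywhere on $Q_0$ is part of the proof of Theorem~\ref{A}.

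We use cancellation in two ways. First, $T_Qb=0$ if $b$ is constant on $Q$, or if $b$ has mean zero on every cube of $\D_{s+1}(Q)$. Second, $T_Qf$ has mean zero on the cubes of $\D_t(Q)$ and is constant on their children. Thus, for any cube $R$ and $x\in R$,
\begin{equation}\label{average}
\ang{T_Qf}_{\widehat R}=\begin{cases}T_Qf(x)&\text{if }Q\supsetneq R^{(t+1)},\\0&\text{otherwise.}\end{cases}
\end{equation}

The shift is \emph{$L^1$ normalized} with constant $\kappa$ if $|k_Q|\le\kappa/\mu(Q)$ for all $Q$. Put $m(Q):=\|h_Q\|_{L^1}^2\le\mu(Q)$. The pair $(\mu,\mc H)$ is \emph{balanced} if $\sup_Q\|h_Q\|_{L^1}\|h_Q\|_{L^\infty}<\infty$ and $m(Q)\sim m(\widehat Q)$ uniformly in $Q$. In the balanced case, $\lesssim$ hides a factor $C_0^{s+t+1}$ with $C_0=C_0(n,d,\mu,\mc H)$. For $J\in\D_{s+1}(Q)$ and $K\in\D_{t+1}(Q)$, the kernel $k_Q$ is constant on $K\times J$, and for a balanced pair
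\begin{equation}\label{kernel}
|k_Q|\le\frac{\|h_{\widehat J}\|_{L^1}}{\mu(J)}\frac{\|h_{\widehat K}\|_{L^1}}{\mu(K)}\lesssim\frac{m(Q)}{\mu(J)\mu(K)}\ \text{ on }K\times J,\qquad m(Q)\lesssim\min\{\mu(J),\mu(K)\}.
\end{equation}

So in both cases of Theorem~\ref{A} the integral of $|k_Q|$ in either variable is at most a constant $\kappa$, with $\kappa\lesssim1$ in the balanced case. By Schur's test, $T_Q$ has norm at most $\kappa$ on $L^1$ and on $L^2$. Distinct $T_Q$ have orthogonal ranges, and so do their adjoints. Hence, for any $\mc G\subseteq\D$ and for functions with values in any Euclidean space,
\begin{equation}\label{bounds}
\|T_Qb\|_{L^1}\le\kappa\|b\|_{L^1},\qquad\Big\|\sum_{Q\in\mc G}T_Qg\Big\|_{L^2}\le\kappa\|g\|_{L^2}.
\end{equation}

\subsection{Sparse families and convex bodies}\label{sparse}
A family $\mc S\subseteq\D$ is \emph{$\eta$-sparse} if there are pairwise disjoint Borel sets $E_Q\subseteq Q$, $Q\in\mc S$, with $\mu(E_Q)\ge\eta\mu(Q)$. The only convex geometry we need is Auerbach's lemma. It also replaces the John ellipsoid in \cite{LL}, where scalar sparse bounds for bilinear forms over Lebesgue measure are shown to imply convex body bounds.

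\begin{lemma}[Auerbach]\label{auerbach}
Every compact, convex, symmetric set $\mc K\subseteq\R^d$ contains linearly independent vectors $v_1,\dots,v_r$ such that $\mc K\subseteq\sum_j[-1,1]v_j$. For every seminorm $\rho$ on $\R^d$ there are $v_1,\dots,v_r$, $r\le d$, such that
\begin{equation}\label{seminorm}
\max_j|v_j\cdot u|\le\rho(u)\le\sum_j|v_j\cdot u|,\qquad u\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
In the span of $\mc K$, choose $v_j\in\mc K$ maximizing $|\det(v_1,\dots,v_r)|$, and apply Cramer's rule. For \eqref{seminorm}, take $\mc K=\{v:|v\cdot u|\le\rho(u)\text{ for all }u\}$, so that $\rho(u)=\max_{v\in\mc K}v\cdot u$.
\end{proof}

\subsection{Matrix weights}\label{matrix}
For a scalar weight $w\ge0$ put $w(Q)=\int_Qw\,d\mu$ and $M_Qw=\sup_{R\in\D(Q)}\ang{w}_R\1_R$. Let $[w]_{A_\infty}$ be the least constant such that $\int_QM_Qw\,d\mu\le[w]_{A_\infty}w(Q)$ for all $Q$. A matrix weight is a locally integrable function whose values are positive semidefinite $d\times d$ matrices. With $\|\cdot\|$ the operator norm, set
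\begin{gather*}
\|f\|_{L^p(W)}:=\|W^{1/p}f\|_{L^p},\qquad[W]_{A^{sc}_{p,\infty}}:=\sup_{u\in\R^d}\big[|W^{1/p}u|^p\big]_{A_\infty},\\
[W,V]_{A_p}:=\sup_{Q\in\D}\frac1{\mu(Q)^p}\int_Q\Big(\int_Q\|W^{1/p}(x)V^{1/p'}(y)\|^{p'}d\mu(y)\Big)^{p/p'}d\mu(x),
\end{gather*}
and $[W]_{A_p}:=[W,W^{-p'/p}]_{A_p}$. The following standard fact serves only to pass from \eqref{twoweight} to \eqref{oneweight}. We include a proof valid for every measure.

\begin{lemma}\label{ainfty}
We have $[W]_{A^{sc}_{p,\infty}}\le4[W]_{A_p}$ and $[W^{-p'/p}]_{A^{sc}_{p',\infty}}\le4[W]_{A_p}^{1/(p-1)}$.
\end{lemma}

\begin{proof}
Fix $u\ne0$, and let $w=|W^{1/p}u|^p$ and $\sigma=|W^{-1/p}u|^{p'}$. Both $(w(x)/w(y))^{1/p}$ and $(\sigma(y)/\sigma(x))^{1/p'}$ are at most $\|W^{1/p}(x)W^{-1/p}(y)\|$. Hence, for every cube $R$,
\[
\ang{w}_R\ang{w^{-p'/p}}_R^{p/p'}\le[W]_{A_p},\qquad\ang{\sigma}_R\ang{\sigma^{-p/p'}}_R^{p'/p}\le[W]_{A_p}^{1/(p-1)}.
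\]
Power means increase with the exponent, so $\ang{w}_R\le[W]_{A_p}\ang{w^{1/2}}_R^2$. Doob's inequality $\int_Q(M_Qw^{1/2})^2d\mu\le4w(Q)$ now gives $[w]_{A_\infty}\le4[W]_{A_p}$. The same argument applies to $\sigma$.
\end{proof}

\section{Convex body domination for Haar shifts}\label{domination}

We first show that the shift, truncated where the averages of $|f|$ become large, is integrable. The proof uses the nonhomogeneous Calder\'on--Zygmund decomposition of \cite{LSMP,CPW}.

\begin{lemma}\label{local}
Let $T$ satisfy \eqref{bounds}, and let $f$ take values in a Euclidean space, with $\ang{|f|}_P\le1$. Let $\mc L$ consist of the maximal cubes $L\subseteq P$ with $\ang{|f|}_L>6$, and $\mc G$ of the cubes of $\D(P)$ contained in no $L\in\mc L$. Then $U:=\sum_{Q\in\mc G}T_Qf$ converges in $L^1(P)$, and $\ang{|U|}_P\le\lambda:=(2s+12)\kappa$.
\end{lemma}

\begin{proof}
On $P$ write $f=g+\sum_{L\in\mc L}b_L$, where $b_L=f\1_L-\ang{f\1_L}_{\widehat L}\1_{\widehat L}$. Then $|g|\le6+\phi$ almost everywhere, with $\phi=\sum_L\ang{|f|\1_L}_{\widehat L}\1_{\widehat L}$. The cubes $L$ are disjoint and $\ang{|f|}_{\widehat L}\le6$, so
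\[
\int\phi^2d\mu\le2\sum_L\ang{|f|\1_L}_{\widehat L}\sum_{L':\,\widehat{L'}\subseteq\widehat L}\int_{L'}|f|\,d\mu\le12\sum_L\int_L|f|\,d\mu\le12\mu(P).
\]
Thus $\|g\|_{L^2(P)}\le10\mu(P)^{1/2}$. By \eqref{bounds}, $\sum_{Q\in\mc G}T_Qg$ converges in $L^2(P)$ and has $L^1$ norm at most $10\kappa\mu(P)$.

A cube $Q\in\mc G$ is either disjoint from $L$, in which case $b_L$ is constant on $Q$, or equal to $L^{(k)}$ for some $k\ge1$. If $k\ge s+2$, then $b_L$ has mean zero on every cube of $\D_{s+1}(Q)$. So $T_Qb_L\neq0$ for at most $s+1$ cubes $Q\in\mc G$, and $\sum_L\sum_{Q\in\mc G}\|T_Qb_L\|_{L^1}\le2(s+1)\kappa\mu(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{The sparse family.} Given $P\in\D(Q_0)$, apply Lemma~\ref{auerbach} to $\dang{f}_P$. If $u$ is orthogonal to every $v_j$, then $\ang{|f\cdot u|}_P=0$. Hence $f=\sum_jf_jv_j$ almost everywhere on $P$, and the choice $\psi=\operatorname{sgn}f_j$ shows that $\ang{|f_j|}_P\le1$. The Euclidean norm $|\sum_ja_jv_j|_P:=d^{-1}(\sum_ja_j^2)^{1/2}$ on the span of the $v_j$ therefore satisfies
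\begin{equation}\label{norm}
\ang{|f|_P}_P\le1,\qquad\{v:|v|_P\le1\}\subseteq d^{3/2}\dang{f}_P.
\end{equation}
Let $U_P$ be given by Lemma~\ref{local} for this norm. Let $\mc B(P)$ consist of the maximal cubes $R\subseteq P$ with at least one of the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\ang{|f|_P}_R>6$;
\item $\ang{|U_P|_P}_R>6\lambda$;
\item $R$ is at most $t$ generations below $P$, and $\mu(R)<2^{-nt}\mu(P)/6$.
\end{enumerate}
The selected cubes of each type have total measure at most $\mu(P)/6$; for (iii), note that there are at most $2^{nt}$ of them. Starting from $Q_0$ and iterating $\mc B$, we obtain a $\frac12$-sparse family $\mc S$, and almost every point lies in only finitely many of its cubes.

For $Q\subseteq Q_0$, let $\pi Q$ be the smallest cube of $\mc S$ containing $Q$. Then $Q$ has none of the properties (i)--(iii) relative to $P=\pi Q$. For $Q\supsetneq Q_0$, put $\pi Q=Q_0$. By (i) and \eqref{norm} in the first case, and by the support of $f$ in the second,
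\begin{equation}\label{parent}
\dang{f}_Q\subseteq6d^{3/2}\dang{f}_{\pi Q}.
\end{equation}

Fix $x\in Q_0$, and let $Q_0=P_0\supsetneq\dots\supsetneq P_N$ be the cubes of $\mc S$ containing $x$. Call $Q$ \emph{exceptional} if $Q=P_i^{(k)}$ for some $i$ and some $1\le k\le t+1$. For such a cube, $\pi Q$ is one of the $P_i$, and each $P_i$ arises from at most $2(t+1)$ exceptional cubes.

\smallskip
\emph{Non-exceptional cubes.} Let $i<N$, $P=P_i$ and $R=P_{i+1}$. Every cube $Q$ with $R\subsetneq Q\subseteq P$ occurs in the sum defining $U_P$. By \eqref{average}, the non-exceptional ones contribute
\[
\sum_{R^{(t+1)}\subsetneq Q\subseteq P}T_Qf(x)=\ang{U_P}_{\widehat R}.
\]
This vector has $|\cdot|_P$-norm at most $6\lambda$, because $\widehat R$ fails (ii). For $P=P_N$, the same identity and bound hold for every $R$ with $x\in R\subsetneq P$. Letting $R$ shrink to $x$, we see that for almost every $x$ the series $\sum_{Q\subseteq P}T_Qf(x)$ converges to $U_P(x)$, and $|U_P(x)|_P\le6\lambda$.

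There remain the cubes $Q\supsetneq Q_0^{(t+1)}$, for which every function in the range of $T_Q$ is constant on $Q_0$. Write $f=\ang{f}_{Q_0}\1_{Q_0}+b$. Then $T_Qb\ne0$ for at most $s$ of these cubes. Averaging over $Q_0$ and using \eqref{bounds}, we find that their sum converges and has $|\cdot|_{Q_0}$-norm at most $\kappa+2s\kappa\le\lambda$. Altogether, by \eqref{norm},
\begin{equation}\label{main}
\sum_{Q\text{ non-exceptional}}T_Qf(x)\in7d^{3/2}\lambda\sum_{i=0}^N\dang{f}_{P_i}.
\end{equation}

\smallskip
\emph{Exceptional cubes in case} (b). Here $T_Qf(x)\in\kappa\dang{f}_Q$. By \eqref{parent}, the exceptional cubes contribute an element of $12d^{3/2}\kappa(t+1)\sum_i\dang{f}_{P_i}$. With \eqref{main}, this proves (b).

\smallskip
\emph{Exceptional cubes in case} (a). Let $Q$ be exceptional, and let $K\in\D_{t+1}(Q)$ contain $x$. By \eqref{kernel} and \eqref{parent},
\[
T_Qf(x)\in C\sum_{J\in\D_{s+1}(Q),\ J\cap Q_0\neq\emptyset}\frac{m(Q)}{\mu(K)}\dang{f}_{\pi J},\qquad C\lesssim1.
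\]
Since $m(Q)\lesssim\mu(K)$, the terms with $\pi J=\pi Q$ are absorbed by the first sum in (a), as in case (b). For any other term, $J\subseteq\pi J\subsetneq Q$. Also $K\subseteq\pi K\subsetneq Q$, because $Q$ is exceptional. Consequently
\[
\dist(\pi J,\pi K)\le s+t+2,\qquad m(Q)\lesssim\sqrt{m(\pi J)m(\pi K)},\qquad\mu(\pi K)\lesssim\mu(K),
\]
the last because $K$ is at most $t$ generations below $\pi K$ and fails (iii). So this term lies in a bounded multiple of the term indexed by $(\pi J,\pi K)$ in the second sum in (a). Given $\pi K$, there are at most $t+1$ choices of $Q$, and then $2^{n(s+1)}$ choices of $J$. With \eqref{main}, this proves (a).
\end{proof}

\section{Matrix weighted estimates}\label{weights}

Theorems~\ref{B} and~\ref{C} both follow from the next lemma. Its point is that the numbers $F_Q$ are chosen before the weight.

\begin{lemma}\label{key}
Let $1<p<\infty$, $\Lambda>0$ and $f\in L^p$, and let $\{\tau_Q\}_{Q\in\D}$ be nonnegative and finitely supported. There are numbers $F_Q\ge0$ with
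\begin{equation}\label{sumF}
\sum_{Q\in\D}\tau_QF_Q^p\le(p')^p\Lambda\|f\|_{L^p}^p
\end{equation}
and with the following property. If $Q\in\D$ and $0\le w\in L^1(Q)$ satisfy
\begin{equation}\label{carleson}
\sum_{R\in\D(P)}\tau_Rw(R)\le\Lambda w(P)\qquad\text{for all }P\in\D(Q),
\end{equation}
then $\int_Q|f|w^{1/p'}d\mu\le F_Q\,w(Q)^{1/p'}$.
\end{lemma}

\begin{proof}
Put
\[
H_Q:=\sum_{R\in\D(Q)}\tau_R\1_R,\qquad F_Q^p:=(p')^{p-1}\int_Qe^{-H_Q/(p'\Lambda)}|f|^p\,d\mu.
\]
For fixed $x$, the intervals $(H_Q(x)-\tau_Q,H_Q(x)]\subseteq(0,\infty)$, $Q\ni x$, are disjoint: the left endpoint for $Q$ is the right endpoint for the child of $Q$ containing $x$. Hence
\[
\sum_{Q\ni x}\tau_Qe^{-H_Q(x)/(p'\Lambda)}\le\int_0^\infty e^{-z/(p'\Lambda)}dz=p'\Lambda,
\]
which gives \eqref{sumF}.

Now assume \eqref{carleson}. Cubes with a common point are nested, so for $k\ge1$,
\[
\int_QH_Q^k\,w\,d\mu\le k!\sum_{R_k\subseteq\dots\subseteq R_1\subseteq Q}\tau_{R_1}\cdots\tau_{R_k}w(R_k)\le k!\,\Lambda^kw(Q),
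\]
where we applied \eqref{carleson} to the sums over $R_k,\dots,R_1$ in turn. Therefore
\[
\int_Qe^{H_Q/(p\Lambda)}w\,d\mu\le\sum_{k\ge0}p^{-k}w(Q)=p'w(Q),
\]
and H\"older's inequality gives
\[
\int_Q|f|w^{1/p'}d\mu\le\Big(\int_Qe^{H_Q/(p\Lambda)}w\,d\mu\Big)^{1/p'}\Big(\int_Qe^{-H_Q/(p'\Lambda)}|f|^pd\mu\Big)^{1/p}\le F_Q\,w(Q)^{1/p'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $\mc S$ is finite. Let $\tau_Q=1$ for $Q\in\mc S$ and $\tau_Q=0$ otherwise. Every scalar weight $w$ satisfies
\[
\sum_{R\in\mc S,\,R\subseteq P}w(R)\le\frac1\eta\sum_{R\in\mc S,\,R\subseteq P}\ang{w}_R\,\mu(E_R)\le\frac1\eta\int_PM_Pw\,d\mu\le\frac{[w]_{A_\infty}}\eta\,w(P).
\]
So \eqref{carleson} holds for all the weights $|V^{1/p'}u|^{p'}$ with $\Lambda=\eta^{-1}[V]_{A^{sc}_{p',\infty}}$, and for all the weights $|W^{1/p}u|^p$ with $\Lambda=\eta^{-1}[W]_{A^{sc}_{p,\infty}}$. Apply Lemma~\ref{key} to $f$ with exponent $p$, and to $g$ with exponent $p'$. We obtain numbers $F_Q,G_Q$ with
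\begin{equation}\label{FG}
\sum_{Q\in\mc S}F_Q^p\le\frac{(p')^p}\eta[V]_{A^{sc}_{p',\infty}}\|f\|_{L^p}^p,\qquad\sum_{Q\in\mc S}G_Q^{p'}\le\frac{p^{p'}}\eta[W]_{A^{sc}_{p,\infty}}\|g\|_{L^{p'}}^{p'},
\end{equation}
such that, for every $u\in\R^d$,
\begin{equation}\label{directions}
\begin{aligned}
\int_Q|f|\,|V^{1/p'}u|\,d\mu&\le F_Q\|V^{1/p'}u\|_{L^{p'}(Q)},\\
\int_Q|g|\,|W^{1/p}u|\,d\mu&\le G_Q\|W^{1/p}u\|_{L^p(Q)}.
\end{aligned}
\end{equation}

Fix $Q\in\mc S$, and take $v_1,\dots,v_r$ as in \eqref{seminorm} for $\rho(u)=\|V^{1/p'}u\|_{L^{p'}(Q)}$. Use the first line of \eqref{directions} with $u=W^{1/p}(x)g(x)$, and then the second with $u=v_j$. Since the matrices are symmetric,
\begin{align*}
\int_Q\int_Q|V^{1/p'}(y)f(y)\cdot W^{1/p}(x)g(x)|\,d\mu(y)\,d\mu(x)&\le F_Q\sum_j\int_Q|v_j\cdot W^{1/p}g|\,d\mu\\
&\le F_QG_Q\sum_j\|W^{1/p}v_j\|_{L^p(Q)}.
\end{align*}
By the left inequality in \eqref{seminorm},
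\[
|W^{1/p}(x)v_j|\le\sup_{|u|=1}\rho(W^{1/p}(x)u)\le\Big(\int_Q\|W^{1/p}(x)V^{1/p'}(y)\|^{p'}d\mu(y)\Big)^{1/p'},
\]
and so $\|W^{1/p}v_j\|_{L^p(Q)}\le[W,V]_{A_p}^{1/p}\mu(Q)$. Thus
\[
\mc A_{\mc S}(V^{1/p'}f,W^{1/p}g)\le d\,[W,V]_{A_p}^{1/p}\sum_{Q\in\mc S}F_QG_Q,
\]
and \eqref{twoweight} follows from H\"older's inequality and \eqref{FG}.

Taking $V=W^{-p'/p}$ and using Lemma~\ref{ainfty} gives \eqref{oneweight}, since $\frac1{p'}+\frac1p+\frac1{p(p-1)}=1+\frac1{p-1}-\frac1p$. The bound for $T$ follows by duality from $\ang{W^{1/p}TW^{-1/p}f,g}=\ang{T(W^{-1/p}f),W^{1/p}g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By monotone convergence we may assume that $\{\alpha_Q\}$ is finitely supported. Put $\tau_Q=\alpha_Q\ang{w_Q}_Q^{p-1}/\mu(Q)$. Then \eqref{embed} and \eqref{test} read
\[
\sum_{Q\in\D}\tau_Q\Big(\frac{\int_Q|f|w_Q^{1/p'}d\mu}{w_Q(Q)^{1/p'}}\Big)^p\le C_1\|f\|_{L^p}^p,\qquad\sum_{R\in\D(P)}\tau_Rw_P(R)\le C_2w_P(P).
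\]
If $P\subseteq Q$, then \eqref{compat} gives $w_Q\le A\frac{w_Q(P)}{w_P(P)}w_P$ on $P$, so that $\sum_{R\in\D(P)}\tau_Rw_Q(R)\le AC_2w_Q(P)$. This is \eqref{carleson} for $w=w_Q$ with $\Lambda=AC_2$, and Lemma~\ref{key} yields $C_1\le(p')^pAC_2$.

For the converse we test with $f=w_P^{1/p}\1_P$, as in \cite{BBDPW}. For $Q\subseteq P$ we have $w_Q\ge A^{-1}\frac{w_Q(Q)}{w_P(Q)}w_P$ on $Q$, so the $Q$-th term of the first sum is at least $A^{1-p}\tau_Qw_P(Q)$. Since $\|f\|_{L^p}^p=w_P(P)$, we get $C_2\le A^{p-1}C_1$.
\end{proof}

\begin{remark}
Two points are left implicit in the statements of \cite{BBDPW}, though both are present in the proofs there. First, the constants in Theorem~\ref{B} must depend on $p$. For Lebesgue measure, $W=V=1$ and $\mc S=\{[0,2^{-k})\}_{k\ge0}$, the form has norm at least $\|\log_2(1/x)\|_{L^p(0,1)}$, which is unbounded in $p$. Second, the $\alpha_Q$ in Theorem~\ref{C} must be nonnegative. If all $w_Q=1$, and $\alpha$ equals $1$ on one cube, $-1$ on one of its children and $0$ elsewhere, then $C_2=0<C_1$.
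\end{remark}

\end{document}
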